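\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Uniformizing the Bergman metric on domains of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge3$ we construct a bounded pseudoconvex domain of finite type in $\C^n$ whose Bergman distance is not Gromov hyperbolic. Its boundary is real algebraic, and strongly pseudoconvex except at one point. This settles the Bergman case of the problem, arising from the work of Balogh and Bonk, whether finite type implies Gromov hyperbolicity; for $n=2$ the answer is positive. Edigarian's recent counterexample for the Kobayashi distance cannot serve here: we prove that the Bergman distance is Gromov hyperbolic on every smoothly bounded domain defined by a sum of squares of polynomials, and his domain is of this kind. In the second result hyperbolicity is tested on a conformal deformation, as in the uniformization theory of Bonk--Heinonen--Koskela.
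\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $\Omega\subset\C^n$ be a bounded domain, and let $K(z)=K(z,z)$ be its Bergman kernel on the diagonal. The \emph{Bergman metric} is given by
\[
B_\Omega(z;\xi)^2=\sum_{j,l}\frac{\partial^2\log K}{\partial z_j\partial\bar z_l}(z)\,\xi_j\bar\xi_l,
\]
and $b_\Omega$ denotes the associated length distance. We write $k_\Omega$ for the Kobayashi distance and $c_\Omega$ for the length distance of the infinitesimal Carath\'eodory metric. This paper concerns the following large scale property of $b_\Omega$.

\begin{defn}[Gromov hyperbolicity]
A length space $(X,d)$ is \emph{$\delta$-hyperbolic} if
\[
d(x,y)+d(z,o)\le\max\{d(x,z)+d(y,o),\,d(x,o)+d(y,z)\}+2\delta
\]
for all $x,y,z,o\in X$. It is \emph{Gromov hyperbolic} if this holds for some $\delta$.
\end{defn}

\begin{Thm}[Balogh--Bonk \cite{BB}]\label{thmA}
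If $\Omega$ is bounded and strongly pseudoconvex, then $(\Omega,k_\Omega)$ is Gromov hyperbolic.
\end{Thm}

Theorem \ref{thmA} led to the problem of replacing strong pseudoconvexity by finite D'Angelo type. This was achieved by Zimmer \cite{Zi} for convex domains, by Fiacchi \cite{Fi} in $\C^2$, by Zhang \cite{Zh} for Levi corank one, and by Sarkar \cite{Sa} for $\C$-convex domains. In all these cases the three infinitesimal metrics are comparable \cite{Ca,Cho,NPZ}, so the conclusion holds for $b_\Omega$ and $c_\Omega$ too.

For general pseudoconvex domains in dimension $n\ge3$ the metrics are not comparable \cite{DF80}, and each one poses its own problem. The Kobayashi case was decided recently.

\begin{Thm}[Edigarian \cite{Ed}]\label{thmB}
The Kobayashi distance of
\begin{equation}\label{eq:Ed}
\{(z_1,z_2,w)\in\C^3:|w|^2+|z_1z_2(z_1-z_2)|^2+|z_1|^8+|z_2|^8<1\}
\end{equation}
is not Gromov hyperbolic.
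\end{Thm}

To our knowledge, the Bergman case has remained open.
\smallskip

\textbf{Question.} \emph{Is the Bergman distance of every smoothly bounded pseudoconvex domain of finite type Gromov hyperbolic?}

\subsection{Main results}

The answer is negative in every dimension in which it was unknown.

\begin{thm}\label{thm:main}
For every $n\ge3$ there is a bounded pseudoconvex domain $\Omega\subset\C^n$ of finite type such that $(\Omega,b_\Omega)$ is not Gromov hyperbolic. Its boundary is smooth, real algebraic, and strongly pseudoconvex except at one point.
\end{thm}

The domain is explicit. Write points of $\C^n$ as $(\zeta,v)$, with $\zeta=(z_1,z_2,w)\in\C^3$ and $v\in\C^{n-3}$. Put
\begin{gather*}
f=(z_1^2-w^2)(z_2^2-w^2),\qquad g_j=\tfrac12w^4(3w^2z_j-z_j^3)\quad(j=1,2),\\
\Psi=|f|^2(1+|\zeta|^2)+|\zeta|^{16}+|v|^2,
\end{gather*}
and
\begin{equation}\label{eq:domain}
\Omega_\kappa=\{|w-1|^2+2\Psi+\kappa\Im(g_1\bar g_2)<1\}.
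\end{equation}
Hyperbolicity fails because $\Omega_\kappa$ contains arbitrarily large flat squares.

\begin{thm}\label{thm:flat}
There is $\kappa_0>0$ such that the following holds for $0<\kappa\le\kappa_0$ and $\Omega=\Omega_\kappa$, with a constant $C=C(n,\kappa)$. For every large integer $N$ there are points $q(j,l)\in\Omega$, $0\le j,l\le N$, such that
\begin{equation}\label{eq:grid}
\frac{|j-j'|+|l-l'|}{C}-C\le b_\Omega\bigl(q(j,l),q(j',l')\bigr)\le C\bigl(|j-j'|+|l-l'|\bigr).
\end{equation}
Moreover, $k_\Omega(q(0,l),q(N,l))\le C/N$ for all $l$.
\end{thm}

In particular, $\Omega_\kappa$ contains pairs of points whose Kobayashi distance tends to $0$ while their Bergman distance tends to $\infty$.

The indefinite term in \eqref{eq:domain} is indispensable. For a holomorphic map $H$ from $\Omega$ to the unit ball $\B^M$, let $d_H$ be the length distance of the pull-back of the Kobayashi metric of $\B^M$.

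\begin{thm}\label{thm:sos}
Let $H:\C^n\to\C^M$ be a polynomial map, and let $\Omega$ be a bounded component of $\{|H|<1\}$ with $d|H|^2\ne0$ on $\partial\Omega$. Then there is a constant $C$ such that
\[
d_H\le c_\Omega\le b_\Omega\le Cd_H+C,
\]
and both $(\Omega,b_\Omega)$ and $(\Omega,c_\Omega)$ are Gromov hyperbolic.
\end{thm}

No convexity and no condition on the rank of the Levi form is assumed here.

\begin{cor}\label{cor}
\begin{enumerate}
\item For $0\le\kappa\le\kappa_0$, the Bergman distance of $\Omega_\kappa$ is Gromov hyperbolic if and only if $\kappa=0$.
\item The Bergman distance of the domain \eqref{eq:Ed} is Gromov hyperbolic, although its Kobayashi distance is not.
\end{enumerate}
\end{cor}

\subsection{Short comments on our approach}

Uniformization \cite{BHK} converts hyperbolicity into a property of a conformal deformation. Gao, Guo and He \cite{GGH} showed that in this theory geodesics may be replaced by $(c,\mu)$-quasigeodesics. We prove Theorem \ref{thm:main} by exhibiting large flat squares; the standard fact that these rule out hyperbolicity (Lemma \ref{lem:grid}) is derived here from the Gehring--Hayman inequality of \cite{GGH}. We prove Theorem \ref{thm:sos} by comparing $b_\Omega$ with a model metric whose deformation is a uniform space. For the model metric we follow Guo and Wang \cite{GW}, who treated the expanding metrics of Wang and Zimmer \cite{WZ} in this way. The new point is the comparison, which holds for distances and need not hold for infinitesimal metrics.

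Here is the geometry behind \eqref{eq:domain}. The function $\Im(X\bar Y)$ is harmonic on each of the four complex lines $X=\pm1$, $Y=\pm1$, but its conjugate has a period around the square that they form. So the square lifts to an infinite helix of complex lines in the indefinite quadric $\Re u=\Im(X\bar Y)$, just as a square lifts to a horizontal helix in the Heisenberg group. We pull the quadric back by a map branched along these lines. This makes its Levi form small enough to be absorbed by $\Psi$. Across a long range of depths, each side of the helix then has Bergman length about $1$. Position on the helix and logarithmic depth are the two coordinates in \eqref{eq:grid}.

The use of Green functions to estimate the Bergman kernel and distance is due to Diederich--Ohsawa \cite{DO}, Herbort \cite{He99} and B\l ocki \cite{Bl}. The logarithmic factor that appears where two lines cross was discovered by Herbort \cite{He83}.
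\medskip

\textbf{Organization of the paper.} Section \ref{sec:prelim} collects the tools. Section \ref{sec:domains} establishes the basic properties of $\Omega_\kappa$, and Section \ref{sec:green} localizes its Green function. Theorems \ref{thm:flat} and \ref{thm:main} are proved in Section \ref{sec:flat}, and Theorem \ref{thm:sos} and Corollary \ref{cor} in Section \ref{sec:sos}.
\medskip

\textbf{Notation.} We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ for $A\lesssim B\lesssim A$. The Euclidean distance to $\partial\Omega$ is $\delta_\Omega$, and $\B(s)$ is the ball of radius $s$ about $0$ in $\C^n$. We abbreviate plurisubharmonic to psh.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quasigeodesics and uniform spaces}

An arc $\gamma$ from $x$ to $y$ in a length space $(X,d)$ is a \emph{$(c,\mu)$-quasigeodesic} if
\[
\ell(\gamma[z,z'])\le c\,d(z,z')+\mu\min\{d(x,y),1\}\quad\text{for all }z,z'\in\gamma.
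\]

\begin{lem}[{\cite[Theorem 1.7]{GGH}}]\label{lem:GH}
Let $X$ be a $\delta$-hyperbolic length space, $c\ge1$ and $\mu>0$. There are $\varepsilon,C>0$, depending only on $\delta,c,\mu$, such that
\[
\int_\gamma e^{-\varepsilon d(\cdot,o)}\,ds\le C\int_\alpha e^{-\varepsilon d(\cdot,o)}\,ds
\]
whenever $o\in X$, $\gamma$ is a $(c,\mu)$-quasigeodesic, and $\alpha$ is a rectifiable curve with the same endpoints.
\end{lem}

A noncomplete length space is \emph{uniform} if, for some $A$, any two points $x,y$ are joined by a curve $\gamma$ such that $\ell(\gamma)\le A\,d(x,y)$ and
\[
\min\{\ell(\gamma[x,z]),\ell(\gamma[z,y])\}\le A\,d(z,\partial X)\quad\text{for all }z\in\gamma .
\]
Its \emph{quasihyperbolic metric} has length element $ds/d(\cdot,\partial X)$.

\begin{lem}[{\cite[Theorem 3.6]{BHK}, \cite[Theorem 1.8]{GGH}}]\label{lem:unif}
The quasihyperbolic metric of a locally compact uniform space is Gromov hyperbolic.
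\end{lem}

We also use that if two length distances on a set satisfy $d\le Cd'+C$ and $d'\le Cd+C$, then one is Gromov hyperbolic exactly when the other is \cite[Section 3]{Va}. The next lemma is standard; we derive it from Lemma \ref{lem:GH}.

\begin{lem}\label{lem:grid}
A length space that contains points satisfying \eqref{eq:grid}, with fixed $C$ and arbitrarily large $N$, is not Gromov hyperbolic.
\end{lem}

\begin{proof}
Join neighbouring grid points by curves of length at most $2C$. Let $\gamma_0$ follow three sides of the grid, through $q(0,N)$, $o=q(0,0)$, $q(N,0)$ and $q(N,N)$. Let $\alpha$ follow the fourth side. By \eqref{eq:grid}, a subcurve of $\gamma_0$ with endpoints $z,z'$ has length at most $c\,d(z,z')+\mu$, where $c$ and $\mu$ depend only on $C$. In particular, loops of $\gamma_0$ have length at most $\mu$. Erasing loops gives, for large $N$, a $(c,\mu)$-quasigeodesic $\gamma$ that passes within $\mu$ of $o$. In Lemma \ref{lem:GH} the integral over $\gamma$ is then at least $e^{-\varepsilon(\mu+1)}$. The integral over $\alpha$ is at most $2CNe^{-\varepsilon(N/C-3C)}$, which tends to $0$.
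\end{proof}

\subsection{The Bergman metric and the Green function}

In this subsection $\Omega\subset\C^n$ is a smoothly bounded domain with a psh defining function. Let $\mathbf K=(\varphi_1,\varphi_2,\dots):\Omega\to\ell^2$ be formed from an orthonormal basis of the Bergman space $A^2(\Omega)$, so that $\|\mathbf K\|^2=K$. The Bergman metric is the pull-back of the Fubini--Study metric by $[\mathbf K]:\Omega\to\mathbb P(\ell^2)$; see \cite{Ko}. Consequently,
\begin{equation}\label{eq:FS}
B_\Omega(z;\xi)\le\frac{\|d\mathbf K_z(\xi)\|}{\|\mathbf K(z)\|},
\qquad b_\Omega(p,q)^2\ge1-\frac{|K(p,q)|^2}{K(p)K(q)}.
\end{equation}
The Bergman metric also dominates the Carath\'eodory metric, by a theorem of Lu; see \cite{JP}.

A function $\psi$ has a \emph{pole at $p$} if $\psi\le\log|\cdot-p|+O(1)$ near $p$. The Green function $G_p$ is the largest negative psh function on $\Omega$ with a pole at $p$. It is continuous away from $p$ \cite{De}. Put
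\[
A_p(a)=\{G_p<-a\},\qquad a>0.
\]

\begin{lem}\label{lem:glue}
If $\psi\le0$ is psh on $A_p(a)$ and has a pole at $p$, then $\psi<-a'$ on $A_p(a+a')$ for every $a'>0$.
\end{lem}

\begin{proof}
The function equal to $\max\{G_p,\psi-a\}$ on $A_p(a)$ and to $G_p$ elsewhere is negative and psh, and has a pole at $p$. Hence $\psi-a\le G_p$ on $A_p(a)$.
\end{proof}

The following is a special case of \cite[Theorem 5.2]{Bl}.

\begin{lem}[B\l ocki]\label{lem:Bl}
There is $C=C(\Omega)$ such that, for all $p$ close enough to $\partial\Omega$,
\[
A_p(1)\subset\{\delta_\Omega\le C\,\delta_\Omega(p)\,|\log\delta_\Omega(p)|^n\}.
\]
\end{lem}

The next lemma is essentially contained in \cite{He99,Bl}. We include the proof.

\begin{lem}\label{lem:ext}
For $a>0$ there is $c=c(n,a)>0$ such that:
\begin{enumerate}
\item $K(p)\int_{A_p(a)}|\varphi|^2\ge c\,|\varphi(p)|^2$ for every holomorphic $\varphi$ on $A_p(a)$;
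\item if $A_p(a)\cap A_q(a)=\emptyset$, then $b_\Omega(p,q)\ge c$.
\end{enumerate}
\end{lem}

\begin{proof}
We use H\"ormander's estimate in the form given in the appendix of \cite{Bl}: if $\phi$ is psh, $\alpha$ is a $\bar\partial$-closed $(0,1)$-form, and $i\bar\alpha\wedge\alpha\le Q\,i\partial\bar\partial\phi$, then $\bar\partial u=\alpha$ has a solution with $\int|u|^2e^{-\phi}\le\int Qe^{-\phi}$.

Let $\chi$ be smooth, equal to $1$ on $(-\infty,-a-1]$ and to $0$ on $[-a-\frac12,\infty)$. Take
\[
\alpha=\bar\partial(\chi(G_p)\varphi),\qquad \phi=2nG_p+e^{G_p}.
\]
Since $i\partial\bar\partial\phi\ge e^{G_p}\,i\partial G_p\wedge\bar\partial G_p$, we may take $Q=C|\varphi|^2$ on $A_p(a)\setminus A_p(a+1)$ and $Q=0$ elsewhere. The weight $e^{-\phi}$ is bounded on that shell, is bounded below on $\Omega$, and is not integrable near $p$. So $\tilde\varphi=\chi(G_p)\varphi-u$ is holomorphic on $\Omega$, with $\tilde\varphi(p)=\varphi(p)$ and $\|\tilde\varphi\|^2\le C\int_{A_p(a)}|\varphi|^2$. This proves (1).

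For (2), add $2nG_q$ to $\phi$. As $G_q\ge-a$ on the shell, the estimate persists, and now also $\tilde\varphi(q)=0$. Apply this to $\varphi=\mathbf k_p$, where $\mathbf k_p=K(\cdot,p)/\sqrt{K(p)}$. Then $\langle\tilde\varphi,\mathbf k_p\rangle=1$, $\langle\tilde\varphi,\mathbf k_q\rangle=0$ and $\|\tilde\varphi\|^2\le C$. Hence $1-|\langle\mathbf k_p,\mathbf k_q\rangle|^2\ge1/C$, and \eqref{eq:FS} gives (2).
\end{proof}

Finally we record an intrinsic form of Lelong's area bound.

\begin{lem}\label{lem:area}
Let $\Gamma$ be a closed analytic subset of pure dimension one in an open set $O\subset\Omega$. Let $p\in\Gamma$ and $0<s\le\frac12$, and suppose that $\{b_\Omega(\cdot,p)\le s\}$ is a compact subset of $O$. Then $\Gamma\cap\{b_\Omega(\cdot,p)<s\}$ has Bergman area at least $cs^2$, where $c>0$ is absolute.
\end{lem}

\begin{proof}
Let $S(\sigma)>0$ be the area of $\Gamma\cap\{b_\Omega(\cdot,p)<\sigma\}$. By slicing, for almost every $\sigma<s$ the boundary of this set, as a current, is a sum of closed rectifiable curves of total Bergman length at most $S'(\sigma)$. The map $[\mathbf K]$ sends the set into a Fubini--Study ball of radius $\frac12$. In the affine chart at its centre, that ball is convex, the metric is comparable to the norm, and the K\"ahler form is exact. By coning, the integral of a primitive over a closed curve of length $\ell$ is at most $C\ell^2$. Stokes' theorem gives $S(\sigma)\le CS'(\sigma)^2$, and integration finishes the proof.
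\end{proof}

\section{The domains $\Omega_\kappa$}\label{sec:domains}

\subsection{Pseudoconvexity and finite type}

For $s\in\{1,2\}$ let
\[
\varrho_s=|w-1|^2-1+s\Psi+\kappa\Im(g_1\bar g_2).
\]
Thus $\Omega_\kappa=\{\varrho_2<0\}$ is contained in $\Omega'_\kappa=\{\varrho_1<0\}$.

\begin{prop}\label{prop:domain}
There is $\kappa_0>0$ such that, for $0\le\kappa\le\kappa_0$ and $s\in\{1,2\}$, the set $\{\varrho_s<0\}$ is a smoothly bounded domain of finite type with psh defining function $\varrho_s$. It is strongly pseudoconvex at every boundary point other than $0$.
\end{prop}

\begin{proof}
Assume $\kappa\le1/100$, and put $Q=\varrho_s+2\Re w$. We have
\begin{equation}\label{eq:g}
|g_1g_2|\le4|w|^8|\zeta|^6\le4(|w|^2+|\zeta|^{16}).
\end{equation}
So $Q\ge\frac{24}{25}(|w|^2+|\zeta|^{16})+|v|^2$, and $\{\varrho_s\le0\}$ is a compact subset of $\{|\zeta|<2\}$. If $\mathcal E$ is the real Euler vector field, then \eqref{eq:g} also gives
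\[
\mathcal EQ-Q\ge|w|^2+15|\zeta|^{16}+|v|^2-13\kappa|g_1g_2|>0\quad\text{off the origin}.
\]
Hence, for $p\ne0$, the function $Q(\lambda p)/\lambda$ of $\lambda>0$ increases strictly from $0$ to $\infty$. The open set $\{\varrho_s<0\}$ therefore meets exactly those rays from $0$ that lie in $\{\Re w>0\}$, each in an interval. So it is connected. At a zero $p\ne0$ of $\varrho_s$ we have $\mathcal E\varrho_s=\mathcal EQ-Q>0$, and $d\varrho_s(0)=-2\,d\Re w$. Thus the boundary is smooth.

We now estimate Levi forms on $\{|\zeta|<2\}$, in a direction $(\xi,\xi')\in\C^3\times\C^{n-3}$. The Levi form of $|f|^2(1+|\zeta|^2)$ is
\[
|df(\xi)|^2+|f\xi+df(\xi)\zeta|^2\ge\frac{|f|^2|\xi|^2}{1+|\zeta|^2}.
\]
So the Levi form of $|w-1|^2+s\Psi$ is at least
\begin{equation}\label{eq:levi}
|\xi_3|^2+\bigl(\tfrac15|f|^2+8|\zeta|^{14}\bigr)|\xi|^2+|\xi'|^2 .
\end{equation}
On the other hand, $dg_j(\xi)=\frac32w^4(w^2-z_j^2)\xi_j+O(|\zeta|^6|\xi_3|)$. The Levi form of $\Im(g_1\bar g_2)$ is therefore bounded in absolute value by
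\[
|dg_1(\xi)||dg_2(\xi)|\lesssim|\zeta|^8|f||\xi|^2+|\zeta|^{12}|\xi||\xi_3|
\lesssim(|f|^2+|\zeta|^{14})|\xi|^2+|\xi_3|^2 .
\]
For small $\kappa$, the Levi form of $\varrho_s$ is at least half of \eqref{eq:levi}. It is positive definite where $\zeta\ne0$, and the only boundary point with $\zeta=0$ is the origin. Finally, bounded pseudoconvex domains with smooth real analytic boundary have finite type \cite{DF78}.
\end{proof}

\subsection{Coordinates near the square}\label{sec:coord}

Until the end of Section \ref{sec:flat}, fix $0<\kappa\le\kappa_0$, and write $\Omega=\Omega_\kappa$ and $r=-\varrho_1$. Then
\begin{equation}\label{eq:Omega}
\Omega=\{\Psi<r\}.
\end{equation}
Constants depend only on $n$ and $\kappa$. The parameter $t>0$ is always assumed small, and
\[
L=\log(1/t),\qquad\Lambda=e^{\sqrt L},\qquad\theta=\kappa t^{14}.
\]
Every power of $L$ is $o(\Lambda)$, and every power of $\Lambda$ is $o(t^{-\gamma})$ for each $\gamma>0$.

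Choose $w_0$ with $|w_0-1|=1$ and $|w_0|=t$. Where $w\neq0$, set
\begin{gather*}
u=\frac{w-w_0}{1-w_0},\qquad Z=(x,y)=\Bigl(\frac{z_1}w,\frac{z_2}w\Bigr),\qquad F=(x^2-1)(y^2-1),\\
X=\tfrac12(3x-x^3),\qquad Y=\tfrac12(3y-y^3).
\end{gather*}
Then $f=w^4F$, $g_1=w^7X$, $g_2=w^7Y$ and $1-|w-1|^2=2\Re u-|u|^2$. For $\alpha=\pm1$,
\begin{equation}\label{eq:branch}
X-\alpha=-\tfrac12(x-\alpha)^2(x+2\alpha),
\end{equation}
and likewise for $Y$. On the set
\[
\mathcal N=\{|u|\le2t^{13},\ |Z|\le\Lambda\}
\]
we have $|w|=t(1+O(t^{12}))$. Therefore, on $\mathcal N$,
\begin{align}
r+\Psi&=2\Re u-\theta\Im(X\bar Y)+O(t^{25}),\label{eq:model}\\
\Psi&\asymp t^8|F|^2+t^{16}(1+|Z|)^{16}+|v|^2.\label{eq:Psi}
\end{align}
Position on the helix will be measured by the function
\[
\Theta=\frac{2\Im u}{\theta}+\Re m,\qquad
m=\begin{cases}-XY,&|x^2-1|\le|y^2-1|,\\ \phantom{-}XY,&|x^2-1|>|y^2-1|.\end{cases}
\]
It is not continuous, and it need not be. We work in the relatively closed subset
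\[
\mathcal R=\{p\in\Omega:\ t^{16}\Lambda\le r(p)\le t^{16}\Lambda^4,\ |u(p)|\le t^{13}\}
\]
of $\Omega$. Since $|\zeta|^{16}\le\Psi<r$, it is contained in $\mathcal N$.

\section{Localization of the Green function}\label{sec:green}

The following theorem says that a sublevel set of the Green function extends only a bounded distance along the helix.

\begin{thm}\label{thm:green}
Let $p\in\mathcal R$ and $\rho=r(p)$. Then $A_p(10)\subset\mathcal N$,
\begin{equation}\label{eq:loc}
\rho/5\le r\le4\rho\quad\text{and}\quad|\Theta-\Theta(p)|\le9\quad\text{on }A_p(10),
\end{equation}
and
\begin{equation}\label{eq:vol}
\vol A_p(10)\lesssim t^{-4}\rho^nL.
\end{equation}
\end{thm}

\begin{proof}
We shrink the sublevel set in stages, using Lemma \ref{lem:glue}.
\smallskip

\textbf{Step 1.} We show that
\begin{equation}\label{eq:step1}
A_p(2)\subset\mathcal N\cap\{|F|\le t^3\}.
\end{equation}

The Green function of $\Omega$ dominates that of $\Omega'_\kappa$, and $r\asymp\delta_{\Omega'_\kappa}$. Lemma \ref{lem:Bl}, applied to $\Omega'_\kappa$, and \eqref{eq:Omega} give
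\begin{equation}\label{eq:rough}
\Psi<r\le C\rho L^n\le t^{16}\Lambda^5\quad\text{on }A_p(1).
\end{equation}
In particular $|\zeta|\le t\Lambda^{5/16}$ there. With $\tau=t^{27/2}$, we get from \eqref{eq:g} that
\[
\bigl|1-|w-1|^2\bigr|\le r+\Psi+4\kappa|\zeta|^{14}<\tau\quad\text{on }A_p(1).
\]
So $w$ maps $A_p(1)$ into the disc with centre $1$ and radius $\sqrt{1+\tau}$, and $w(p)$ is within $2\tau$ of its boundary. Apply Lemma \ref{lem:glue} to the Green function of this disc with pole $w(p)$, composed with $w$. It gives $|w-w(p)|\lesssim\tau$ on $A_p(2)$. Hence $|u|\le2t^{13}$ and $|Z|\le\Lambda$ on $A_p(2)$. Now \eqref{eq:Psi} and \eqref{eq:rough} give $|F|^2\lesssim t^8\Lambda^5$, and \eqref{eq:step1} follows.
\smallskip

\textbf{Step 2.} Choose $\alpha,\beta\in\{\pm1\}$ with $|x(p)+\alpha|\ge1$ and $|y(p)+\beta|\ge1$, and put $P=(x-\alpha)(y-\beta)$. We show that
\begin{equation}\label{eq:step2}
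|P|<1/10\quad\text{on }A_p(7).
\end{equation}

On $A_p(2)$ consider the nonpositive psh functions
\[
\psi_1=\log\frac{|Z-Z(p)|}{2\Lambda},\qquad
\psi_2=\frac2{\sqrt L}\log\frac{\max\{|P|,t\}}{4\Lambda^2}.
\]
If $|Z-Z(p)|\le\frac12$, then $|P|\le4|F|<t$, so $\psi_2<-2\sqrt L$. If $|Z-Z(p)|=\frac12$, then $\psi_1=-\sqrt L-\log4>\psi_2$. Hence the function
\[
\psi=\begin{cases}\psi_1,&|Z-Z(p)|\le\frac12,\\ \max\{\psi_1,\psi_2\},&|Z-Z(p)|>\frac12\end{cases}
\]
is psh and nonpositive on $A_p(2)$, and it has a pole at $p$. Where $|P|\ge1/10$ we have $|Z-Z(p)|>\frac12$, and so
\[
\psi\ge\psi_2\ge-\frac2{\sqrt L}\bigl(2\sqrt L+\log40\bigr)>-5 .
\]
Lemma \ref{lem:glue} gives \eqref{eq:step2}.
\smallskip

\textbf{Step 3.} We construct a holomorphic function $W$ on $A_p(7)$ such that
\begin{equation}\label{eq:step3}
r\le\Re W\le2r+2t^{16},\qquad|\theta^{-1}\Im W-\Theta|\le4 .
\end{equation}

Let $E=(X-\alpha)(Y-\beta)$. By \eqref{eq:branch}, $E=\frac14P^2(x+2\alpha)(y+2\beta)$. We claim that $|E|\le\frac12$ on $A_p(7)$. This is clear if $|P|\le t$. Otherwise $|(x+\alpha)(y+\beta)|\le t^2$ by \eqref{eq:step1}, say $|x+\alpha|\le t$. Then $|y-\beta|<1/10$ by \eqref{eq:step2}, and the claim follows again.

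Consider the following rational function of $(X,Y)$:
\[
h=\beta X-\alpha Y+\frac{2(\alpha X-\beta Y)E}{4-\alpha\beta E}.
\]
It is holomorphic near $\{|E|\le1\}$. Substitution gives
\begin{equation}\label{eq:h}
\begin{aligned}
h&=-\alpha Y+\alpha\beta&&\text{if }X=\alpha,&\qquad h&=\alpha Y-3\alpha\beta&&\text{if }X=-\alpha,\\
h&=\beta X-\alpha\beta&&\text{if }Y=\beta,& h&=-\beta X+3\alpha\beta&&\text{if }Y=-\beta.
\end{aligned}
\end{equation}
Thus $h+XY$ on the lines $X=\pm1$, and $h-XY$ on the lines $Y=\pm1$, are real constants of modulus at most $3$. On all four lines, $\Im h=\Im(X\bar Y)$.

Take a point of $A_p(7)$. If $|x^2-1|\le|y^2-1|$, then $|x^2-1|\le t^{3/2}$, and by \eqref{eq:branch} $X$ is within $2t^3$ of $1$ or $-1$. In the other case the same holds for $Y$. On the segment from $(X,Y)$ to the nearest point of that line, $|E|\le1$ and the derivatives of $h$ are $O(\Lambda^C)$. Hence
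\[
|\Re h-\Re m|\le4,\qquad\Im h=\Im(X\bar Y)+O(t^3\Lambda^C)\quad\text{on }A_p(7).
\]
Put $W=2u+i\theta h+t^{16}$. By \eqref{eq:model}, $\Re W=r+\Psi+t^{16}+o(t^{16})$. Since $0\le\Psi<r$, this proves \eqref{eq:step3}.
\smallskip

\textbf{Step 4.} We complete the proof.

By \eqref{eq:step3}, $W$ takes values in the right half-plane, and $\rho\le\Re W(p)\le3\rho$. Apply Lemma \ref{lem:glue} to $\log\bigl|(W-W(p))/(W+\overline{W(p)})\bigr|$. We get
\begin{equation}\label{eq:W}
|W-W(p)|\le\frac{2\Re W(p)}{e^3-1}<\frac\rho2\quad\text{on }A_p(10).
\end{equation}
As $t^{16}=o(\rho)$ and $\rho=o(\theta)$, \eqref{eq:step3} and \eqref{eq:W} give \eqref{eq:loc}.

Let $\eta=t^{-4}\sqrt\rho$, so that $\log(1/\eta)\asymp L$. By \eqref{eq:Psi} and \eqref{eq:loc}, we have $|F|\le C\eta$ and $|v|^2\le4\rho$ on $A_p(10)$. Splitting according to the smaller of $|x^2-1|$ and $|y^2-1|$, we find
\[
\vol\{Z\in\C^2:|F|\le C\eta\}\lesssim\int_\C\min\Bigl\{\eta,\frac{\eta^2}{|x^2-1|^2}\Bigr\}\,dA(x)\lesssim\eta^2L .
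\]
The map $(Z,W,v)$ is injective on $A_p(10)$, and its inverse has real Jacobian $|w|^4/4\asymp t^4$. With \eqref{eq:W}, this gives
\[
\vol A_p(10)\lesssim t^4\cdot\eta^2L\cdot\rho^2\cdot\rho^{n-3}=t^{-4}\rho^nL.\qedhere
\]
\end{proof}

\section{Flat squares in the Bergman metric}\label{sec:flat}

Given a large integer $N$, choose $t$ so that $L=N^2$. Let
\[
Z_0=(1,1),\quad Z_1=(-1,1),\quad Z_2=(-1,-1),\quad Z_3=(1,-1),
\]
and extend $Z_j=(x_j,y_j)$ periodically in $j$. Put $\rho_l=(9/8)^l\,t^{16}\Lambda^2$. Define $q(j,l)$ by
\[
Z=Z_j,\qquad u=\rho_l+ij\theta,\qquad v=0 .
\]
For $0\le l\le N$ we have $t^{16}\Lambda^2\le\rho_l\le t^{16}\Lambda^3$.

\subsection{The length of one step}

We need a one-variable estimate.

\begin{lem}\label{lem:one}
Suppose that $0<\eta<1$ and $\log(1/\eta)\asymp L$. Let $\psi$ be holomorphic on $\{|x|<L\}$, and put
\[
I=\int_{|x|<L}\frac{|\psi(x)|^2}{(|x^2-1|+\sqrt\eta)^2}\,dA(x).
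\]
Then $|\psi(x)|^2\lesssim I/L$ for $|x|\le2$.
\end{lem}

\begin{proof}
Apply the sub-mean value inequality on the circles about $\pm1$ with radii between $\sqrt\eta$ and $1$. This gives $|\psi(\pm1)|^2\lesssim I/L$. Write $\psi=\psi_0+(x^2-1)\psi_1$, with $\psi_0$ affine and $\psi_1$ holomorphic. Then $|\psi_0(x)|^2\lesssim(1+|x|^2)I/L$. Hence $\int_{L/2<|x|<L}|\psi_1|^2\,dA\lesssim I$, and Cauchy's formula gives $|\psi_1(x)|^2\lesssim I/L^2$ for $|x|\le2$.
\end{proof}

\begin{prop}\label{prop:step}
Let $0\le j,l\le N$. Then $q(j,l)\in\mathcal R$, $\rho_l/2\le r(q(j,l))\le4\rho_l$, and
\begin{gather*}
b_\Omega\bigl(q(j,l),q(j+1,l)\bigr)+b_\Omega\bigl(q(j,l),q(j,l+1)\bigr)\lesssim1,\\
k_\Omega\bigl(q(j,l),q(j+1,l)\bigr)\lesssim1/L .
\end{gather*}
\end{prop}

\begin{proof}
Write $\rho=\rho_l$ and $\eta=t^{-4}\sqrt\rho$. Replace the coordinate $u$ by $\lambda$, where
\[
u=\begin{cases}\lambda+ij\theta-\frac i2\theta y_j(X-x_j),&j\text{ even},\\[1mm]
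\lambda+ij\theta+\frac i2\theta x_j(Y-y_j),&j\text{ odd}.\end{cases}
\]
In each of the four cases the last term vanishes at $Z_j$ and equals $i\theta$ at $Z_{j+1}$. So $q(j,l)$ and $q(j+1,l)$ both have $\lambda=\rho$, while $q(j,l+1)$ has $\lambda=9\rho/8$. We treat even $j$. For odd $j$ the roles of $x$ and $y$ are exchanged.

For a small constant $\varepsilon>0$, let $T$ be the set given in the coordinates $(x,y,\lambda,v)$ by
\[
|x|<L,\qquad|y-y_j|<\frac{\varepsilon\eta}{|x^2-1|+\sqrt\eta},\qquad|\lambda-\rho|<\frac\rho2,\qquad|v|<\varepsilon\sqrt\rho .
\]
On $T$ we have $|u|\le t^{13}$ and $|F|\le3\varepsilon\eta$. In particular $T\subset\mathcal N$, and by \eqref{eq:Psi} we can fix $\varepsilon$ so that $\Psi\le\rho/4$ on $T$. By \eqref{eq:branch}, $|Y-y_j|\lesssim\eta$. Since $2\Re u=2\Re\lambda+\theta y_j\Im X$, formula \eqref{eq:model} becomes
\[
r+\Psi=2\Re\lambda+O(\theta L^3\eta+t^{25})=2\Re\lambda+o(\rho).
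\]
Hence $\Psi<\rho/2\le r\le4\rho$ on $T$, and $T\subset\mathcal R$.

The disc $\{|x|<L,\ y=y_j,\ \lambda=\rho,\ v=0\}$ lies in $T$ and contains $q(j,l)$ and $q(j+1,l)$ at $x=\pm1$. This gives the bound for $k_\Omega$.

Next consider the bidisc
\[
D=\{|x|<2,\ y=y_j,\ |\lambda-\rho|<\rho/4,\ v=0\}.
\]
Let $\varphi\in A^2(\Omega)$ have norm $1$, fix $\lambda$ with $|\lambda-\rho|<\rho/4$, and put $\psi(x)=\varphi(x,y_j,\lambda,0)$. Lebesgue measure has density $|w|^4\asymp t^4$ in our coordinates. The sub-mean value inequality in the variables $y$, $\lambda$ and $v$ on $T$ therefore gives
\[
t^4\cdot\eta^2\cdot\rho^2\cdot\rho^{n-3}\cdot I\lesssim1,
\]
with $I$ as in Lemma \ref{lem:one}. That lemma yields $K\lesssim t^4\rho^{-n}L^{-1}$ on $D$. Since $D\subset\mathcal R$, the reverse inequality follows from \eqref{eq:vol} and Lemma \ref{lem:ext}(1) with $\varphi=1$. Thus
\[
\|\mathbf K\|^2=K\asymp t^4\rho^{-n}L^{-1}\quad\text{on }D .
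\]
By Cauchy's estimates and \eqref{eq:FS}, the Bergman length element is at most $C(|dx|+|d\lambda|/\rho)$ on the part of $D$ where $|x|\le1$ and $|\lambda-\rho|\le\rho/8$. This part is convex and contains $q(j,l)$, $q(j+1,l)$ and $q(j,l+1)$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:flat} and \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Proposition \ref{prop:step} gives the upper bound in \eqref{eq:grid}. It also gives $k_\Omega(q(0,l),q(N,l))\lesssim N/L=1/N$.

For the lower bound, define $\sigma=(\Theta,\log r):\mathcal R\to\mathbb R^2$. Then
\begin{equation}\label{eq:sigma}
\sigma(q(j,l))=\bigl(2j,\ \log(t^{16}\Lambda^2)+l\log\tfrac98\bigr)+O(1).
\end{equation}
Let $c=c(n,10)$ be the constant of Lemma \ref{lem:ext}. If $p,p'\in\mathcal R$ and $b_\Omega(p,p')<c$, then $A_p(10)$ meets $A_{p'}(10)$, so $|\sigma(p)-\sigma(p')|\lesssim1$ by \eqref{eq:loc}. By subdivision, the endpoints $p,p'$ of any curve in $\mathcal R$ of Bergman length $\ell$ satisfy
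\begin{equation}\label{eq:lip}
|\sigma(p)-\sigma(p')|\lesssim\ell+1 .
\end{equation}

Let $\gamma$ be a curve in $\Omega$ from $q(j,l)$ to $q(j',l')$, of Bergman length $\ell$.
\smallskip

\textbf{Case 1:} $\gamma\subset\mathcal R$. Then \eqref{eq:sigma} and \eqref{eq:lip} give $|j-j'|+|l-l'|\lesssim\ell+1$.
\smallskip

\textbf{Case 2:} $\gamma\not\subset\mathcal R$. Then an initial part of $\gamma$ lies in $\mathcal R$ and ends at a point $p$ where $r\in\{t^{16}\Lambda,t^{16}\Lambda^4\}$ or $|u|=t^{13}$. In the first situation, $\log r$ has changed by at least $N-C$. In the second, \eqref{eq:model} gives $|\Re u(p)|\lesssim t^{14}\Lambda^6$. So $|\Im u(p)|\ge t^{13}/2$, and since $|m|\lesssim\Lambda^6$ we get $|\Theta(p)|\gtrsim1/t$. In both situations \eqref{eq:lip} gives $N\lesssim\ell+1$. As $|j-j'|+|l-l'|\le2N$, the lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
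Take $\Omega=\Omega_{\kappa_0}$, and combine Proposition \ref{prop:domain}, Theorem \ref{thm:flat} and Lemma \ref{lem:grid}.
\end{proof}

\section{Uniformization of domains defined by sums of squares}\label{sec:sos}

Let $H$ and $\Omega$ be as in Theorem \ref{thm:sos}. In this section $r=1-|H|^2$, and constants depend only on $H$ and $\Omega$. The map $H:\Omega\to\B^M$ is proper, so its fibres are finite. The length element of $d_H$ is
\begin{equation}\label{eq:dH}
\Bigl(\frac{|\partial r(\xi)|^2}{r^2}+\frac{|dH(\xi)|^2}{r}\Bigr)^{1/2}.
\end{equation}
It is dominated by the Carath\'eodory metric, and hence by $B_\Omega$. Thus $d_H\le c_\Omega\le b_\Omega$.

\subsection{Comparison with the pull-back distance}

\begin{prop}\label{prop:compare}
There is $C$ such that $b_\Omega\le Cd_H+C$.
\end{prop}

\begin{proof}
Since $d_H$ is a length distance, it suffices to find $\varepsilon,C>0$ such that $d_H(p,q)<\varepsilon/2$ implies $b_\Omega(p,q)\le C$. Fix $p$. Let $\tilde H$ be the composition of $H$ with an automorphism of $\B^M$ sending $H(p)$ to $0$. Along any curve, the Euclidean length of its $\tilde H$-image is at most its length in the metric \eqref{eq:dH}. All constants below are independent of $p$.
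\smallskip

\textbf{Step 1.} We construct a branched covering of definite size.

Automorphisms of the ball are projective linear. So the Zariski closure $V$ of $\tilde H(\Omega)$ in $\mathbb P^M$ has dimension $n$ and degree independent of $p$. We claim that there is $\varepsilon\in(0,\frac1{16})$, independent of $p$, for which one can choose $s\in[\frac14,\frac12]$ and an orthogonal projection $\pi$ of $\C^M$ onto an $n$-dimensional subspace with
\begin{equation}\label{eq:proj}
V\cap\bigl\{\xi\in\C^M:|\pi\xi|\le2\varepsilon,\ \bigl||\xi|-s\bigr|\le2\varepsilon\bigr\}=\emptyset .
\end{equation}
Otherwise there are varieties $V_j$ for which the claim fails with $\varepsilon=1/j$. By compactness of the Chow variety, a subsequence converges to an $n$-dimensional variety $V_\infty$. Choose $\pi$ so that $V_\infty\cap\ker\pi$ is finite, and choose $s$ different from the norms of its points. Then \eqref{eq:proj} holds for $V_\infty$ with some $\varepsilon$, and hence for the $V_j$ close to $V_\infty$. This is a contradiction.

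Identify the range of $\pi$ with $\C^n$. Let $U$ be the component containing $p$ of
\[
O=\{z\in\Omega:|\tilde H(z)|<s,\ |\pi\tilde H(z)|<2\varepsilon\}.
\]
By \eqref{eq:proj}, $|\tilde H|<s-2\varepsilon$ on $O$. Hence $\Phi=\pi\tilde H:U\to\B(2\varepsilon)$ is proper, and so it is a branched covering. Write $\Phi=(\phi_1,\dots,\phi_n)/\phi_0$, with polynomials of bounded degree and $\phi_0\ne0$ on $\Omega$. By B\'ezout's theorem the number of sheets is bounded.

Let $J$ be the Jacobian determinant of $\Phi$. The critical values of $\Phi$ lie in the zero set of a polynomial $\Delta\not\equiv0$ of bounded degree. Indeed, consider the linear map that sends a polynomial $\Delta$ of degree at most $d$ to $\phi_0^d\,\Delta(\Phi)$, taken modulo the polynomial $\phi_0^{2n}J$. Its source has dimension at least $d^n/n!$ and its image has dimension $O(d^{n-1})$, so it has a kernel for some bounded $d$. Normalize $\sup_{\B(2\varepsilon)}|\Delta|=1$. By equivalence of norms, $|\nabla\Delta|\lesssim1$ on $\B(2\varepsilon)$, and $|\Delta(\lambda_0)|\gtrsim1$ for some $\lambda_0\in\B(\varepsilon/10)$.
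\smallskip

\textbf{Step 2.} We show that, if $z\in U$, $|\Phi(z)|<\varepsilon$ and $\Delta(\Phi(z))\neq0$, then
\begin{equation}\label{eq:KJ}
1\lesssim\frac{K(z)}{|J(z)|^2}\lesssim|\Delta(\Phi(z))|^{-2n}.
\end{equation}

The function $G_z$ dominates the pull-back by $\tilde H$ of the Green function of $\B^M$ with pole $\tilde H(z)$. So for some $a=a(\varepsilon)$ we have $A_z(a)\subset\{|\tilde H-\tilde H(z)|<\varepsilon\}\subset O$. Apply Lemma \ref{lem:ext}(1) to the function equal to $J$ on $U$ and to $0$ on $O\setminus U$. Since the number of sheets is bounded, $\int_U|J|^2\lesssim1$. This gives the left inequality.

The ball with centre $\Phi(z)$ and radius $c|\Delta(\Phi(z))|$ lies in $\B(2\varepsilon)\setminus\{\Delta=0\}$ if $c$ is small. So $\Phi$ maps a neighbourhood of $z$ biholomorphically onto it. The right inequality follows from the monotonicity and the transformation rule of the Bergman kernel.
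\smallskip

\textbf{Step 3.} We show that, for every complex line $\mathcal L$ through $\lambda_0$, the curve
\[
\Gamma=\Phi^{-1}\bigl(\mathcal L\cap\B(3\varepsilon/4)\bigr)
\]
has bounded Bergman area.

On the disc $\mathcal L\cap\B(\varepsilon)$, away from the finitely many zeros of $\Delta$, put
\[
\omega(\lambda)=\sum_{\Phi(z)=\lambda}\log\frac{K(z)\,|\Delta(\lambda)|^{2n}}{|J(z)|^2}.
\]
Up to an absolute positive factor, the Laplacian of $\omega$ is the push-forward of Bergman area. By \eqref{eq:KJ}, $\omega\le C$ and $\omega(\lambda_0)\ge-C$. So $\omega$ extends subharmonically to the disc, and the Poisson--Jensen formula bounds its Riesz mass on $\mathcal L\cap\B(3\varepsilon/4)$.
\smallskip

\textbf{Step 4.} We pass from area to distance.

Let $z\in U$ with $|\Phi(z)|<\varepsilon/2$, and let $\mathcal L$ pass through $\lambda_0$ and $\Phi(z)$. Let $\Gamma_z$ be the component of $\Phi^{-1}(\mathcal L\cap\B(\varepsilon/2))$ containing $z$. Since $\Phi$ is proper and open, $\Gamma_z$ meets $\Phi^{-1}(\lambda_0)$.

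On a closed Bergman ball of radius $\varepsilon/8$, the map $\tilde H$ stays within $\varepsilon/8$ of its value at the centre. So if the centre lies in $\Gamma_z$, the ball is a compact subset of $\Phi^{-1}(\B(3\varepsilon/4))$. By Lemma \ref{lem:area} and Step 3, only boundedly many such balls can be disjoint. Since $\Gamma_z$ is connected, its $b_\Omega$-diameter is bounded.

Thus $\Phi^{-1}(\B(\varepsilon/2))$ is covered by boundedly many Bergman balls of bounded radius, centred at the points of $\Phi^{-1}(\lambda_0)$. Each of its components therefore has bounded $b_\Omega$-diameter. The component of $p$ contains every $q$ with $d_H(p,q)<\varepsilon/2$.
\end{proof}

\subsection{The conformal deformation}

The domain $\Omega$ has finite type \cite{DF78}. By a theorem of McNeal \cite{Mc}, there is $\gamma\in(0,\frac12]$ such that $B_\Omega(z;\xi)\gtrsim r(z)^{-\gamma}|\xi|$. Put
\[
\mathcal M(z;\xi)=\frac{|\partial r(\xi)|}{r}+\frac{|dH(\xi)|}{\sqrt r}+\frac{|\xi|}{r^\gamma},
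\]
and let $d_{\mathcal M}$ be its length distance. By \eqref{eq:dH} and Proposition \ref{prop:compare},
\begin{equation}\label{eq:chain}
d_H\le d_{\mathcal M}\lesssim b_\Omega\lesssim d_H+1 .
\end{equation}
The argument below follows \cite[Section 2]{GW}.

\begin{prop}\label{prop:uniform}
The space $(\Omega,d_{\mathcal M})$ is bi-Lipschitz equivalent to the quasihyperbolization of a bounded locally compact uniform space.
\end{prop}

\begin{proof}
For small $t_0$, identify $\overline\Omega\cap\{r\le t_0\}$ smoothly with $\partial\Omega\times[0,t_0]$, so that $(x,0)=x$ and $r(x,t)=t$. For $\xi\in T_x\partial\Omega$ put
\[
\mathcal M_t(\xi)=\frac{|\partial r_x(\xi)|}{t}+\frac{|dH_x(\xi)|}{\sqrt t}+\frac{|\xi|}{t^\gamma}.
\]
At $(x,t)$ we have $\mathcal M(0,\tau)\lesssim|\tau|/t\lesssim\mathcal M(\xi,\tau)$. Moving the coefficients from $(x,t)$ to $x$ changes the first two terms of $\mathcal M(\xi,0)$ by $O(|\xi|)$, and the third term dominates this error. Hence
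\begin{equation}\label{eq:expand}
\mathcal M(\xi,\tau)\asymp\frac{|\tau|}t+\mathcal M_t(\xi),\qquad
T^\gamma\mathcal M_T\le t^\gamma\mathcal M_t\quad\text{for }t\le T .
\end{equation}

Let $\hat r=\min\{r,t_0\}$, and let $d$ be the length distance of $\hat r^\gamma\mathcal M$. By \eqref{eq:expand}, the function $\hat r^\gamma$ is Lipschitz for $d$, and the segment $\{x\}\times(0,t]$ has $d$-length $O(t^\gamma)$. So $(\Omega,d)$ is bounded and noncomplete, and the distance to its metric boundary is comparable to $\hat r^\gamma$. Its quasihyperbolic metric is therefore comparable to $d_{\mathcal M}$.

For $T\le t_0$ let $\Pi_T(x,t)=(x,\max\{t,T\})$, and let $\Pi_T$ be the identity outside the collar. By \eqref{eq:expand}, $\Pi_T$ increases $d$-lengths by at most a constant factor. Given $p\ne q$, put $T=\min\{t_0,d(p,q)^{1/\gamma}\}$, so that $T^\gamma\asymp d(p,q)$. Choose a curve $\alpha$ from $p$ to $q$ of $d$-length at most $2d(p,q)$. Go vertically from $p$ to $\Pi_T(p)$, follow $\Pi_T\circ\alpha$, and go vertically to $q$. This curve has $d$-length $O(d(p,q))$. At a point $z$ of a vertical part, the length from the adjacent endpoint is $O(\hat r(z)^\gamma)$. On the middle part, $\hat r^\gamma\ge T^\gamma\asymp d(p,q)$. Hence $(\Omega,d)$ is uniform.
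\end{proof}

\subsection{Proofs of Theorem \ref{thm:sos} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thm:sos}]
The inequalities follow from \eqref{eq:dH} and Proposition \ref{prop:compare}. By \eqref{eq:chain} and Proposition \ref{prop:uniform}, each of $b_\Omega$ and $c_\Omega$ agrees, up to multiplicative and additive constants, with the quasihyperbolic metric of a locally compact uniform space. Lemma \ref{lem:unif} and the invariance recalled after it show that both are Gromov hyperbolic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The function $|w-1|^2+2\Psi$ is a sum of squared moduli of polynomials. By Proposition \ref{prop:domain}, Theorem \ref{thm:sos} applies to $\Omega_0$. For $\kappa>0$, use Theorem \ref{thm:flat} and Lemma \ref{lem:grid}. This proves (1). The function defining \eqref{eq:Ed} is a sum of squared moduli of nonconstant homogeneous polynomials, so its radial derivative is positive on the boundary. Now (2) follows from Theorems \ref{thm:sos} and \ref{thmB}.
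\end{proof}

\end{document}
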